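# Quantum and Classical Communication Complexity under Arbitrary Permutation Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which permutation groups prevent large quantum speedups in two-party communication. Suppose that a sequence of groups $G_n\le S_n$ has quasi-polynomially many orbits on strings over every fixed alphabet. Then every total or partial $G_n$-invariant function over a fixed alphabet satisfies $R(f)\le Q(f)^2\operatorname{polylog} n$. For every other sequence of groups, some total invariant function has a superpolynomial quantum speedup. For the symmetric group over an alphabet of any size $q$, we prove $R(f)\le q^{O(1)}Q(f)^2\log n$. Thus permutation invariance prevents superpolynomial speedups exactly when the alphabet has polylogarithmic size. For all groups with few orbits, we also characterize quantum communication complexity by the approximate factorization norm and prove the Log-rank and Log-approximate-rank Conjectures, each up to a polylogarithmic factor of the input size.

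## 1 Introduction

Aaronson and Ambainis [AA14] asked how much structure a problem needs in order to have a large quantum speedup. In the query model, symmetry is a known obstruction. Fully symmetric functions have at most polynomial speedups [AA14, Cha19], and so do graph and hypergraph properties in the adjacency matrix model [BCG+20].

Guan, Huang, Yao and Ye [GHYY24] brought this question to communication complexity. They proved that the speedup is at most nearly quadratic for functions of two binary strings that are invariant under all simultaneous permutations of the coordinates. They asked what happens for larger alphabets and for other symmetry groups. Huang and Ye [HY26] extended the theorem to every constant alphabet. They also showed that it fails for alphabets of size $n$ and for graph symmetry. This leaves the problem of locating the boundary.

**Definition 1.1 (Invariant functions).** Let $G\le S_n$. A function $f:[q]^n\times[q]^n\to\{-1,1,*\}$ is *$G$-invariant* if $f(gx,gy)=f(x,y)$ for all $x,y$ and all $g\in G$, where $g$ permutes the coordinates. The value $*$ means undefined. An $S_n$-invariant function is called *permutation-invariant*.

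**Question 1.2.** For which groups $G$ do all $G$-invariant functions satisfy $R(f)\le\operatorname{poly}(Q(f),\log n)$? For $G=S_n$, how large can the alphabet be?

Here $R$ is public-coin randomized communication complexity and $Q$ is quantum communication complexity with prior entanglement. Some dependence on $\log n$ is necessary even for $S_n$ [HY26].

### 1.1 Our Contribution

The answer depends on the number of bits needed to describe a string up to symmetry:

$$h_G(q):=\log\bigl(\text{number of orbits of }G\text{ on }[q]^n\bigr).$$

**Theorem 1.3 (Dichotomy).** For any sequence of groups $G_n\le S_n$, the following are equivalent.

1. For every fixed $q$, $h_{G_n}(q)\le\operatorname{polylog} n$.
2. For every fixed $q$, all total or partial $G_n$-invariant functions satisfy $R(f)\le Q(f)^2\operatorname{polylog} n$.
3. For every fixed $q$, all total $G_n$-invariant functions satisfy $R(f)\le\operatorname{poly}(Q(f),\log n)$.
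4. For every fixed $q$, all total $G_n$-invariant functions satisfy $R(f)\le\operatorname{poly}(\log\widetilde{\operatorname{rank}}(f),\log n)$.

The groups need not be primitive or transitive. The polynomials in Theorem 1.3 may depend on $q$. In the next three theorems, all implied constants are absolute. The measure $\mu(f)$ is the logarithm of the approximate factorization norm (Section 2.2).

**Theorem 1.4.** Let $G\le S_n$, $q\ge2$ and $h=h_G(q^4)$. Every total or partial $G$-invariant function over $[q]$ satisfies

$$\Omega(\mu(f))\le Q(f)\le h^{O(1)}\mu(f),\qquad R(f)\le h^{O(1)}\mu(f)^2.$$

Hence $R(f)\le h^{O(1)}Q(f)^2$. Conversely, for every sufficiently large integer $b\le h_G(q)$, some total $G$-invariant function over $[q]$ has $Q(f)\le\operatorname{polylog} b$ and $R(f)\ge b^{\Omega(1)}$.

**Theorem 1.5.** Every total or partial permutation-invariant function over $[q]$ satisfies

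$$R(f)\le q^{O(1)}\,Q(f)^2\log n.$$

For alphabet sizes $q=q(n)$, a bound $R(f)\le\operatorname{poly}(Q(f),\log n)$ holds for all permutation-invariant functions if and only if $q\le\operatorname{polylog} n$.

**Theorem 1.6.** With $h=h_G(q^4)$, every $G$-invariant function over $[q]$ satisfies

$$Q(f)\le h^{O(1)}\log\widetilde{\operatorname{rank}}(f),\qquad R(f)\le h^{O(1)}\log^2\widetilde{\operatorname{rank}}(f).$$

If $f$ is total, its deterministic communication complexity satisfies $D(f)\le h^{O(1)}\log^4\operatorname{rank}(f)$.

**Remark 1.7.** The exponent 2 in Theorem 1.3 is optimal for every sequence of groups. Set-Disjointness is invariant under every group, and it has $R=\Theta(n)$ and $Q=O(\sqrt n)$ [Raz92, AA05]. So a symmetry that excludes superpolynomial speedups over all fixed alphabets has optimal exponent exactly 2.

**Remark 1.8.** Let $n=kt$, and let $S_k\wr S_t$ permute $t$ blocks of size $k$ and the coordinates inside each block. Its orbits are multisets of $t$ histograms, so it satisfies condition 1 exactly when $\min\{k,t\}\le\operatorname{polylog} n$. In contrast, every primitive group other than $A_n$ and $S_n$ has $h_G(2)=n-o(n)$ by Fact 4.2. It therefore admits an exponential speedup on binary strings.

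### 1.2 Related Work

In the query model, Ben-David, Childs, Gilyén, Kretschmer, Podder and Wang [BCG+20] studied which permutation groups allow superpolynomial speedups and classified the primitive ones. Huang, Li, Ye and Zheng [HLYZ26] improved the simulation exponent to $2$ for full symmetry and to $2k$ for $k$-uniform hypergraphs.

In communication complexity, Razborov [Raz03] treated predicates of the intersection size, and Zhang and Shi [ZS09] treated predicates of the Hamming distance. Ghazi, Kamath and Sudan [GKS16] introduced general permutation-invariant functions. They observed that an arbitrary problem can be stored in the two Hamming weights, and [HY26] stores problems in graph isomorphism types. The converse in Theorem 1.4 is the same idea, applied to Gavinsky's separation for total functions [Gav26]. The new content of Theorem 1.3 is that this encoding is the only obstruction.

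Permutation groups with few orbits on subsets were studied by Babai and Pyber [BP94], who showed that they have large alternating composition factors. Falque and Thiéry [FT20] classified the infinite groups with polynomial orbit growth. We need a quantitative statement about subgroups of finite groups, which we prove in Section 4.

### 1.3 Proof Techniques

We construct one protocol that does not depend on $f$. Using about $d^2$ bits, it finds an input that no symmetrized $d$-qubit protocol can distinguish from the true input.

1. **Group structure.** Outside a small set of coordinates, a group with few orbits supplies the symmetries of a few wreath products $H\wr S_t$, where $H$ has few orbits on pairs of block contents. A block can have exponentially many possible contents, so Theorem 1.5 alone does not handle this case.
2. **Upper bound.** We view each position as an edge from Alice's symbol to Bob's symbol. The players repeatedly count the edges between different components approximately, and contract a frequent orbit of edges. They also exchange exact sums of local potentials. These sums retain modular information, such as the parity of a Hamming distance, that approximate counting loses.
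3. **Lower bound.** Two inputs with the same transcript are joined by a sequence of switches along short cycles. A lifting lemma finds this sequence with additive overhead polynomial in the number of orbits. A spectral gap estimate bounds the effect of each switch on the acceptance probability.

### 1.4 Comparison with Previous Work

| | Group | Alphabet size | Upper bound on $R(f)$ |
|---|---|---|---|
| [GHYY24] | $S_n$ | $2$ | $O(Q^2\log^2n\log\log n)$ |
| [HY26] | $S_n$ | constant $q$ | $O_q(Q^2\log(2+n/Q^2))$ |
| Theorem 1.5 | $S_n$ | any $q$ | $q^{O(1)}Q^2\log n$ |
| Theorem 1.4 | any $G$ | any $q$ | $h_G(q^4)^{O(1)}Q^2$ |

The closest work is [HY26], whose logarithmic factor is sharper for constant $q$. Several ingredients that we use appear there:

- measuring errors in square roots of counts, normalized by the size of a cut;
- routing along frequent edges;
- applying the degree bound of Nayak and Wu [NW99] along one cycle;
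- estimating a count from the probabilities of an empty sample and a singleton sample.

The protocol of [HY26] runs over exponentially many cuts of the alphabet, and its lower bound uses a multislice theorem for constant alphabets [BKLM21]. We replace these by adaptive contraction and an elementary gap estimate, so that every loss is polynomial. The potentials, the lifting lemma and the structure theorem then take the argument from $S_n$ to all groups.

### 1.5 Organization

Section 2 gives the definitions. Section 3 treats wreath products, including the symmetric group. Section 4 treats arbitrary groups. Section 5 proves the rank bounds and completes the dichotomy. Section 6 concludes, and the appendix proves three auxiliary facts.

## 2 Preliminaries

Logarithms have base 2, and $n,q\ge2$. Complexity measures and logarithms of ranks are replaced by 1 when they are smaller than 1.

### 2.1 Communication Complexity Model

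The measures $R(f)$ and $Q(f)$ allow error $1/3$ on each input where $f$ is defined, and any number of rounds. Prior entanglement provides public coins. The approximate rank $\widetilde{\operatorname{rank}}(f)$ is the least rank of a matrix with entries in $[-1,1]$ that is within $2/3$ of $f$ wherever $f$ is defined.

### 2.2 Tests and Reconstruction

The *factorization norm* $\gamma_2(P)$ of a matrix is the minimum of $\max_x\|a(x)\|\cdot\max_y\|b(y)\|$ over all representations $P(x,y)=\langle a(x),b(y)\rangle$. For $d\ge1$, a *$d$-test* is a matrix $P$ with entries in $[0,1]$ and $\gamma_2(P)\le2^d$. Submatrices and averages of $d$-tests are $d$-tests.

Let $\mu(f)$ be the least integer $d\ge1$ for which some $d$-test is at least $2/3$ on $f^{-1}(1)$ and at most $1/3$ on $f^{-1}(-1)$.

**Fact 2.1.** $\mu(f)=O(Q(f))$ and $\mu(f)=O(\log\widetilde{\operatorname{rank}}(f))$.

Indeed, the acceptance matrix of a protocol with prior entanglement and $c\ge1$ qubits has $\gamma_2$ norm at most $2^{O(c)}$ [LS09]. A matrix $A$ with entries in $[-1,1]$ has $\gamma_2(A)\le\sqrt{\operatorname{rank}A}$ [LMSS07], and we take $P(x,y)=(1+A(x,y))/2$.

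**Definition 2.2.** Let a group act on the players' inputs, and let $0<\varepsilon<1/2$. A *$(d,\varepsilon)$-reconstruction protocol* has the following guarantee on every input $(x,y)$. With probability at least $1-\varepsilon$, both players output the same pair $(x',y')$, and

$$|P(x,y)-P(x',y')|\le\varepsilon\quad\text{for every invariant $d$-test }P.$$

A $(\mu(f),1/10)$-reconstruction protocol computes the invariant function $f$. The players average the test defining $\mu(f)$ over the group and compare its value at $(x',y')$ with $1/2$.

### 2.3 Profiles and Records

Let a finite group $H$ act on a finite set $Z$ with $|Z|\ge2$. Let $r\ge2$ be its number of orbits on $Z\times Z$. The wreath product $H\wr S_t$ acts on $Z^t$ by permuting the positions and applying a separate element of $H$ at each position. The same group element acts on both players' inputs. Permutation invariance is the case $H=1$, $Z=[q]$, $r=q^2$.

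Let $V$ be the disjoint union of two copies of $Z$, one for each player. An *edge* is a pair $w=(u,v)$ with $u$ in Alice's copy and $v$ in Bob's. Its *type* $\tau(w)$ is its $H$-orbit. Let $E$ be the set of the $r$ types, identified with the unit vectors of $\mathbb Z^E$.

The *profile* of an input $(x,y)\in Z^t\times Z^t$ is $N=\sum_i\tau(x_i,y_i)$. The profiles are exactly the nonnegative integer vectors with sum $t$. An invariant test depends only on the profile, so we write $P(N)$.

A *chain* is an integer combination of edges. Extend $\tau$ and the boundary map $\partial(u,v)=v-u$ linearly to chains. A *circulation* is a chain with zero boundary. A walk defines a chain in which forward steps, from Alice's side to Bob's, count $+1$, and backward steps count $-1$. For $F\subseteq E$, let $\Gamma(F)$ be the graph on $V$ consisting of all edges with types in $F$, and put

$$\Lambda(F):=\{\tau(W):W\text{ is a circulation in }\Gamma(F)\}.$$

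**Fact 2.3.** Every component of an $H$-invariant graph on $V$ has diameter less than $2r$.

*Proof.* The distance from a vertex $u$ is constant on the orbits of its stabilizer. This stabilizer has at most $2r$ orbits on $V$. ∎

**Definition 2.4 (Skeleton).** A *skeleton* is a sequence of types $e_1,\dots,e_s$ such that edges of type $e_j$ join different components of $\Gamma_{j-1}$, where $\Gamma_j:=\Gamma(\{e_1,\dots,e_j\})$. The *level* of an edge is the least $j$ for which its ends are connected in $\Gamma_j$. If there is no such $j$, the level is $s+1$ and the edge is *residual*.

The level depends only on the type, $e_j$ has level $j$, and $0\le s\le r$.

For each skeleton, fix a root in every component of every $\Gamma_j$. For each root of $\Gamma_{j-1}$, fix a walk of length less than $2r$ in $\Gamma_j$ to the root of its new component. Every vertex $v$ is a root of $\Gamma_0$, so these choices give a walk $\omega(v)$ starting at $v$ and consisting of $s$ segments.

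Let $w=(u,v)$ have level $j\le s$. Follow the first $j$ segments of $\omega(u)$, and then the first $j$ segments of $\omega(v)$ in reverse. This is a walk $\pi(w)$ from $u$ to $v$ in $\Gamma_j$, of length at most $4r^2$. The later segments of $\omega(u)$ and $\omega(v)$ coincide, so as chains

$$\pi(u,v)=\omega(u)-\omega(v).\tag{1}$$

**Definition 2.5 (Record).** Let $1/\eta$ be a positive integer. A *record* of precision $\eta$ consists of:

- a skeleton $e_1,\dots,e_s$;
- for each $j\le s$, real numbers $a_{j,e}$ indexed by the types $e$ of level at least $j$, whose maximum is attained at $e_j$;
- a count for each residual type;
- a vector $c\in\mathbb Z^E$.

Consider an input with profile $N$, and let $m_j$ be its number of positions of level at least $j$. The input *fits* the record if:

1. for all $j\le s$, we have $m_j>1/\eta$, and $|\sqrt{N_e}-a_{j,e}|\le\eta\sqrt{m_j}$ for all $e$ of level at least $j$;
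2. its residual counts are the recorded ones;
3. the sum of $\tau(\pi(x_i,y_i))$ over its non-residual positions equals $c$.

## 3 Quadratic Equivalence for Wreath Products

We keep the notation of Section 2.3. The goal of this section is the following theorem.

**Theorem 3.1.** The action of $H\wr S_t$ on $Z^t$ has a classical $(d,\varepsilon)$-reconstruction protocol of cost $(r/\varepsilon)^{O(1)}d^2\log(t|Z|)$. It has a quantum one of cost $(r/\varepsilon)^{O(1)}d\log(t|Z|)$.

It follows from two results, proved in Sections 3.1 and 3.2.

**Theorem 3.2 (Lower Bound).** Suppose that two inputs fit the same record of precision $\eta\le r^{-6}/1200$. Then the values of any invariant $d$-test on these inputs differ by at most $r^{O(1)}d\eta$.

**Theorem 3.3 (Upper Bound).** With probability at least $1-\varepsilon$, the players can find a record of precision $\eta$ that their input fits. This takes $(r/\varepsilon)^{O(1)}\eta^{-2}\log(t|Z|/\eta)$ bits, or $(r/\varepsilon)^{O(1)}\eta^{-1}\log(t|Z|/\eta)$ qubits.

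*Proof of Theorem 3.1.* If $d\ge t\log|Z|$, the players exchange their inputs. Otherwise they take $1/\eta=\lceil r^Cd/\varepsilon\rceil$ for a large constant $C$ and find a record. They output the lexicographically first input that fits it. Correctness follows from Theorem 3.2. The costs follow from Theorem 3.3, since $\log d=O(\log(t|Z|))$. ∎

### 3.1 Quantum Communication Complexity Lower Bound

We use two lemmas. The first realizes a change of profile by a circulation with little cancellation. The second bounds the effect of one cycle.

**Lemma 3.4 (Lifting).** Let $\Delta\in\Lambda(F)$. There is a circulation in $\Gamma(F)$ that is the sum of the following signed edges:

- for each type $e$, exactly $|\Delta_e|$ edges of type $e$, with the sign of $\Delta_e$;
- at most $10r^3$ extra pairs, each consisting of two edges of the same type with opposite signs.

**Lemma 3.5 (One switch).** Let $w=(u,v)$ have type $e$. Let $\pi$ be a walk from $u$ to $v$ of length at most $4r^2$, and put $z=\tau(w)-\tau(\pi)$. Suppose that $M$ and $M+z$ are profiles, and that every type occurring on $\pi$ has count at least $\lambda>0$ in $M$. Then every invariant $d$-test satisfies

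$$|P(M+z)-P(M)|\le r^{O(1)}d\left(\frac1\lambda+\frac1{\sqrt{\lambda(M_e+1)}}\right).$$

*Proof of Theorem 3.2.* Let the two profiles be $N$ and $N'$, with level counts $m_j$ and $m'_j$. Put $\Delta=N'-N$.

*Step 1: consequences of the estimates.* For $j\le s$ and $e$ of level at least $j$, we have $|\sqrt{N_e}-\sqrt{N'_e}|\le\eta(\sqrt{m_j}+\sqrt{m'_j})$. The Euclidean triangle inequality gives

$$\sqrt{m'_j}\le\sqrt{m_j}+\eta\sqrt r\left(\sqrt{m_j}+\sqrt{m'_j}\right),$$

so $m'_j\le4m_j$. Therefore, for every $e$ of level at least $j$,

$$\left|\sqrt{N_e}-\sqrt{N'_e}\right|\le3\eta\sqrt{m_j},\qquad|\Delta_e|\le9\eta m_j.\tag{2}$$

One of these types has count at least $m_j/r$, and $e_j$ has the largest estimate. Thus $\sqrt{N_{e_j}}\ge\sqrt{m_j/r}-2\eta\sqrt{m_j}$, which gives

$$N_{e_j}\ge m_j/(4r).\tag{3}$$

*Step 2: decomposition into switches.* Let $F=\{e_1,\dots,e_s\}\cup\operatorname{supp}\Delta$. It contains no residual type. For a non-residual edge, put $z(w)=\tau(w)-\tau(\pi(w))$. We make two observations.

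- If $\tau(w)\in F$, then $z(w)\in\Lambda(F)$.
- If $w'=gw$ with $g\in H$, then $z(w')-z(w)\in\Lambda(F)$, because $g\pi(w)-\pi(w')$ is a circulation in $\Gamma_s$.

By conditions 2 and 3 of Definition 2.5, $\Delta$ is the sum of $z$ over the non-residual positions of the second input, minus the same sum for the first input. Match positions of equal type in the two inputs as far as possible. Unmatched positions have types in $\operatorname{supp}\Delta$. The two observations now give $\Delta\in\Lambda(F)$.

Let $\sum_i\sigma_iw_i$, with $\sigma_i=\pm1$, be the circulation from Lemma 3.4. Its boundary vanishes, so (1) gives $\sum_i\sigma_i\pi(w_i)=0$. Hence

$$\Delta=\sum_i\sigma_iz(w_i).$$

Call each summand a *switch*, with the type and level of $w_i$. We pass from $N$ to $N'$ as follows. First we apply the extra pairs, one pair at a time, with the positive switch first. Then we apply the remaining switches in any order.

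*Step 3: the intermediate vectors are profiles.* Each switch has coordinate sum zero. A type outside the skeleton is affected only by switches of that type. Its count rises by one and returns during each extra pair of that type, and then moves monotonically from $N_e$ to $N'_e$. So it stays nonnegative.

The count of $e_j$ is affected only by switches of level at least $j$, and by at most $5r^2$ for each. By (2) and $\eta m_j>1$, the number of these switches is at most

$$9r\eta m_j+20r^3\le29r^3\eta m_j.\tag{4}$$

Their total effect is at most $145r^5\eta m_j\le m_j/(8r)$. By (3), the count of $e_j$ is always at least $m_j/(8r)$.

*Step 4: summing the changes.* Consider a switch of type $e$ and level $j$, between profiles $M$ and $M+z(w)$. Its walk uses only the types $e_1,\dots,e_j$, and $m_1\ge\dots\ge m_j$. Lemma 3.5 applies with $\lambda=m_j/(8r)$. So the switch changes $P$ by at most

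$$\Phi\left(\frac1{m_j}+\frac1{\sqrt{m_j(M_e+1)}}\right),\qquad\text{where }\Phi=r^{O(1)}d.$$

There are three cases.

- *Case 1: $e=e_j$.* Then $M_e\ge m_j/(8r)$. By (4), these switches contribute at most $29r^3(1+\sqrt{8r})\eta\Phi$ in total.
- *Case 2: $e$ is outside the skeleton and the switch is not extra.* Over these switches, $M_e$ runs once through the integers from $\min\{N_e,N'_e\}$ to $\max\{N_e,N'_e\}-1$. The sum of $(M_e+1)^{-1/2}$ is therefore at most $2|\sqrt{N_e}-\sqrt{N'_e}|$. By (2), the total contribution is at most $15\eta\Phi$.
- *Case 3: $e$ is outside the skeleton and the switch is extra.* Then $M_e=N_e$. Also $N_e\ne N'_e$, because $e\in F$. Hence $(N_e+1)^{-1/2}\le2|\sqrt{N_e}-\sqrt{N'_e}|\le6\eta\sqrt{m_j}$. Each such switch contributes at most $7\eta\Phi$.

There are at most $r$ types and $20r^3$ extra switches. The total change is at most $r^{O(1)}d\eta$. ∎

It remains to prove the two lemmas.

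*Proof of Lemma 3.4.* The components of $\Gamma(F)$ that contain an edge form at most $r$ orbits under $H$, and each type in $F$ occurs in just one of these orbits. We treat the orbits separately. After translating by elements of $H$, we may assume that $\Delta=\tau(W_0)$ for a circulation $W_0$ in a single component $C$.

It suffices to find a closed walk in $C$ of length at most $\|\Delta\|_1+20r^2$ whose image under $\tau$ is $\Delta$. Its surplus steps then form at most $10r^2$ extra pairs.

Let $J$ be the setwise stabilizer of $C$, and fix $u\in C$. Two edges of $C$ have the same type exactly when they lie in the same $J$-orbit. So $\Delta$ is a circulation in the quotient multigraph $C/J$.

In this quotient, take $|\Delta_e|$ copies of each edge $e$, oriented according to the sign of $\Delta_e$. These copies are covered by at most $r$ Euler tours. Join each tour to the image of $u$ by a path of length less than $2r$, traversed in both directions. The resulting closed walk lifts, one step at a time, to a walk $W_1$ in $C$ from $u$ to $gu$ for some $g\in J$. It has $\tau(W_1)=\Delta$ and length at most $\|\Delta\|_1+4r^2$.

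Let $J_0\le J$ be generated by all commutators of $J$ and all stabilizers of vertices of $C$. We claim that $g\in J_0$. Choose a representative of each $J$-orbit on $C$. Define a map $\psi$ from $C$ to the abelian group $J/J_0$ by $\psi(av)=aJ_0$, for each representative $v$ and each $a\in J$. It is well defined because $J_0$ contains the stabilizers.

The difference between the values of $\psi$ at the two ends of an edge depends only on the type of the edge. Thus there is a homomorphism $\Psi$ with $\Psi(\tau(W))=\psi(\partial W)$ for every chain $W$ in $C$. Applied to $W_0$, this shows that $\Psi(\Delta)$ is trivial. Applied to $W_1$, it gives $\Psi(\Delta)=gJ_0$. This proves the claim.

Call a walk in $\Gamma(F)$ *null* if its image under $\tau$ is zero. For each generator $g_0$ of $J_0$, there is a null walk from $u$ to $g_0u$ of length at most $8r$:

- If $g_0$ fixes $v\in C$, take a shortest walk $\alpha$ from $u$ to $v$, followed by the reverse of $g_0\alpha$.
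- If $g_0=aba^{-1}b^{-1}$, take shortest walks $\alpha$ from $u$ to $au$ and $\beta$ from $u$ to $bu$. Concatenate $\alpha$, $a\beta$, the reverse of $aba^{-1}\alpha$, and the reverse of $g_0\beta$.

Now join two vertices of $V$ whenever a null walk of length at most $8r$ connects them. This auxiliary graph is $H$-invariant. The vertices $u$ and $gu$ lie in the same component of it, because $g\in J_0$. By Fact 2.3, there is a null walk from $gu$ to $u$ of length at most $16r^2$. Appending it to $W_1$ completes the proof. ∎

For Lemma 3.5 we need a spectral gap and an inequality for polynomials. The gap comes from a comparison argument in the style of [DS93].

**Lemma 3.6.** Suppose that the edges $(u_1,v_1),\dots,(u_\ell,v_\ell)$ form a connected multigraph. Put them in uniformly random order, and let $X$ and $Y$ be the resulting strings of Alice and Bob. If real functions $\alpha(X)$ and $\beta(Y)$ have mean 0 and variance 1, then

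$$|\mathbb E\,\alpha(X)\beta(Y)|\le1-\frac1{2\ell^4}.$$

*Proof.* Regard $\alpha$ and $\beta$ as unit vectors in $L^2(S_\ell)$, on which $S_\ell$ acts isometrically by relabelling the edges. Call a transposition $(i\ j)$ *allowed* if $u_i=u_j$ or $v_i=v_j$. An allowed transposition fixes $\alpha$ or fixes $\beta$. In either case it moves $\alpha$ by at most $2\|\alpha-\beta\|$.

The allowed transpositions form a connected graph on $[\ell]$. Every permutation $\sigma$ is a product of at most $\ell^2/2$ of them: move the correct item to a leaf of a spanning tree, delete that leaf, and repeat. Hence $\|\sigma\alpha-\alpha\|\le\ell^2\|\alpha-\beta\|$.

The average of $\sigma\alpha$ over all $\sigma$ is zero, so $\|\alpha-\beta\|\ge\ell^{-2}$. This gives $\langle\alpha,\beta\rangle\le1-1/(2\ell^4)$. The same argument applies to $-\beta$. ∎

The next fact follows from [NW99] and is proved in the appendix.

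**Fact 3.7.** Let $k\ge2$, and let $p$ be a real polynomial with $|p|\le1$ on $\{0,\dots,k\}$. For every integer $0\le i\le k/2$,

$$|p(i+1)-p(i)|=O\!\left(\frac{\deg p}{\sqrt{k(i+1)}}\right).$$

*Proof of Lemma 3.5.* The statement is trivial if $\lambda<16r^2$, so assume otherwise. Define two multisets of edges, counting the steps of $\pi$ with multiplicity:

- $U_0$ contains every step of $\pi$ and a second copy of every forward step.
- $U_1$ contains every step of $\pi$, a second copy of every backward step, and $w$.

Both are connected multigraphs, and they have the same number $\ell\le8r^2$ of edges. They also have the same multiset of endpoints, because in each case the added edges cover every vertex occurrence of $\pi$ once. Moreover, $\tau(U_1)-\tau(U_0)=z$.

Let $k=\lfloor\lambda/(8r^2)\rfloor$ and $i_0=\min\{M_e,\lfloor k/2\rfloor\}$. The vector

$$M-i_0\tau(U_1)-(k-i_0)\tau(U_0)$$

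is nonnegative. Indeed, a type occurring on $\pi$ loses at most $k\ell\le\lambda$, and if $e$ does not occur on $\pi$ then it loses $i_0\le M_e$. Fix $t-k\ell$ positions so that they realize this vector, and divide the other positions into $k$ groups of size $\ell$.

For $\xi\in\{0,1\}^k$, fill group $j$ with an independent uniformly random ordering of $U_{\xi_j}$. The test then always takes the value $\phi(|\xi|)$, where

$$\phi(i):=P(M+(i-i_0)z).$$

We approximate $\phi$ by polynomials, as in the pattern matrix and block composition methods [She11, SZ09]. Within one group, the distribution of each player's string is the same for $U_0$ and $U_1$. Let $T_0$ and $T_1$ be the two conditional expectation operators from functions of Bob's string to functions of Alice's string.

Write $T_c=\Pi+T'_c$ for $c\in\{0,1\}$, where $\Pi$ takes the mean. The operator $T'_c$ annihilates constants and has mean-zero range. By Lemma 3.6, its norm is at most $1-\gamma$, where $\gamma=1/(2\ell^4)$.

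Take an optimal factorization $P(x,y)=\langle a(x),b(y)\rangle$. The vector-valued functions $a$ and $b$ satisfy $\|a\|_{L^2}\|b\|_{L^2}\le2^d$, and

$$\phi(|\xi|)=\sum_{S\subseteq[k]}\Bigl\langle a,\Bigl(\bigotimes_{j\in S}T'_{\xi_j}\otimes\bigotimes_{j\notin S}\Pi\Bigr)b\Bigr\rangle.$$

The term indexed by $S$ depends only on the bits $\xi_j$ with $j\in S$. The operators for different sets $S$ have orthogonal ranges and orthogonal row spaces. So for any integer $K$, the terms with $|S|>K$ sum to at most $2^d(1-\gamma)^K$ in absolute value. Averaging the remaining terms over permutations of $\xi$ gives a polynomial in $|\xi|$ of degree at most $K$.

Put $B=\lceil2d/\gamma\rceil$. For each integer $\nu\ge1$, we obtain a polynomial $p_\nu$ of degree at most $\nu B$ with $|\phi-p_\nu|\le\exp(-\nu)$ on $\{0,\dots,k\}$. Set $p_0=0$. On this set, $\phi=\sum_{\nu\ge1}(p_\nu-p_{\nu-1})$, and the $\nu$th term is bounded by $2\exp(1-\nu)$. Applying Fact 3.7 to each term gives

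$$|\phi(i_0+1)-\phi(i_0)|\le\sum_{\nu\ge1}\frac{O(\nu B\exp(-\nu))}{\sqrt{k(i_0+1)}}=O\!\left(\frac B{\sqrt{k(i_0+1)}}\right).$$

The lemma follows, since $B=r^{O(1)}d$, $k\ge\lambda/(16r^2)$ and $i_0+1\ge\min\{M_e+1,k/2\}$. ∎

### 3.2 Randomized and Quantum Communication Complexity Upper Bound

We use two standard subroutines, whose proofs are in the appendix.

**Fact 3.8.** Suppose that the players hold strings of length $t$ over an alphabet of size $m\ge2$, and let $K\ge1$ be an integer. They can decide whether the strings differ in at most $K$ positions, and find these positions if so. This takes $O(K\log(tm)+\log(1/\delta))$ bits with error probability $\delta$.

**Fact 3.9.** Suppose that a public-coin protocol of cost $c\ge1$, on inputs of $b$ bits, accepts with probability $p=p(x,y)$. The players can estimate $\sqrt p$ within $\beta$, with error probability $\delta$, using $O(c/(\beta^2\delta))$ bits or $O((c+\log(b/\beta))/(\beta\delta))$ qubits.

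*Proof of Theorem 3.3.* Put $\delta=\varepsilon/(6r^2)$. At stage $j$, the players know $e_1,\dots,e_{j-1}$. Each player replaces every symbol by the name of its component in $\Gamma_{j-1}$. The resulting strings differ on a set $S$ of $m=m_j$ positions. The stage has four steps.

1. Using Fact 3.8, test whether $m\le1/\eta$. If so, exchange the original symbols on $S$, set $s=j-1$, and stop.
2. Find a number $\rho$ with $\delta^2/(4m)\le\rho\le1/(2m)$.
3. For every type $e$ that joins different components, find $a_{j,e}$ with $|a_{j,e}-\sqrt{N_e}|\le\eta\sqrt m$.
4. Let $e_j$ be a type with the largest estimate.

There are at most $r+1$ stages. After the last one, the residual counts are known. Alice then sends $\sum_{i\notin S}\tau(\omega(x_i))$, and Bob sends $\sum_{i\notin S}\tau(\omega(y_i))$. This takes $O(r\log(rt))$ bits. By (1), the difference of these sums is the required vector $c$.

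*Implementation of step 2.* For each $i=0,\dots,\lceil\log t\rceil$, use public coins to retain every position independently with probability $2^{-i}$. Test the retained strings for equality, with one-sided error $\delta$ and $O(\log(1/\delta))$ bits. Let $i^*$ be the largest index at which a difference is detected, or zero if there is none.

The probability that $2^{i^*}>m/\delta$ is at most $\sum_{2^i>m/\delta}m2^{-i}\le2\delta$. If $\delta m\ge1$, consider the largest $i$ with $2^i\le\delta m$. A difference goes undetected at this index with probability at most $\exp(-1/\delta)+\delta\le2\delta$. So, except with probability $4\delta$,

$$\delta m/2\le2^{i^*}\le m/\delta.$$

The lower bound is automatic if $\delta m<1$. Take $\rho=\delta2^{-i^*}/4$.

*Implementation of step 3.* Put $\beta=\eta\delta/20$, and consider the following experiment. Retain each position independently with probability $\rho$. Use Fact 3.8, with $K=1$ and error $\beta^2$, to decide whether zero, one or more positions of $S$ were retained. If there is one, exchange its symbols to learn its type. The experiment costs $O(\log(t|Z|/\beta))$ bits.

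Up to additive error $\beta^2$, the outcomes "zero" and "one, of type $e$" have probabilities

$$p_0=(1-\rho)^m\ge\tfrac12,\qquad p_e=N_e\rho(1-\rho)^{m-1}.$$

By Fact 3.9, the players can estimate $\sqrt{p_0}$ and every $\sqrt{p_e}$ within $2\beta$. This determines $\sqrt{p_e/p_0}$ within $10\beta$. Since

$$\sqrt{N_e}=\sqrt{\frac{1-\rho}{\rho}}\,\sqrt{\frac{p_e}{p_0}},$$

the resulting error in $\sqrt{N_e}$ is at most $10\beta/\sqrt\rho\le\eta\sqrt m$.

Each stage fails with probability at most $(r+6)\delta$, so the whole protocol fails with probability at most $\varepsilon$. Adding the costs gives the stated bounds. ∎

## 4 Quadratic Equivalence for Groups with Few Orbits

The following theorem reduces an arbitrary group to wreath products.

**Theorem 4.1 (Structure).** Let $G\le S_n$ and $h=\lceil h_G(q^4)\rceil$. The set $[n]$ can be partitioned into an exceptional set of size $h^{O(1)}$ and at most $h^2$ *families*. Each family can be identified with $[k]\times[t]$ for some $k\le h^3$, and has a group $H\le S_k$ such that:

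1. $H$ has $h^{O(1)}$ orbits on $[q]^k\times[q]^k$;
2. applying an element of $H\wr S_t$ on this family, and fixing all other coordinates, maps every $(x,y)\in[q]^n\times[q]^n$ into its own $G$-orbit.

*Proof of Theorem 1.4.* The lower bound on $Q(f)$ is Fact 2.1. For the upper bounds, put $d=\mu(f)$. The players exchange the exceptional coordinates. On each family they run Theorem 3.1 with $Z=[q]^k$ and $\varepsilon=1/(10h^2)$. Since $h\ge\log n$ and $h\ge\log q$, the total cost is $h^{O(1)}d^2$ bits or $h^{O(1)}d$ qubits.

Fixing the coordinates outside one family turns a $G$-invariant $d$-test into an $(H\wr S_t)$-invariant $d$-test. Suppose that all runs succeed, and replace the families by their reconstructions one at a time. Each replacement changes every $G$-invariant $d$-test by at most $\varepsilon$. So this is a $(d,1/10)$-reconstruction protocol for $G$, and it computes $f$.

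For the converse, choose a surjection $\varphi:[q]^n\to\{0,1\}^b$ that is constant on $G$-orbits. For any total function $F$ of two $b$-bit strings, the function

$$f(x,y)=F(\varphi(x),\varphi(y))\tag{5}$$

is total and $G$-invariant. Its matrix is that of $F$ with repeated rows and columns, so it has the same communication complexities and approximate rank. Take $F$ to be Gavinsky's total function [Gav26], padded to length $b$. It has $Q(F)\le\operatorname{polylog} b$ and $R(F)\ge b^{\Omega(1)}$. ∎

*Proof of Theorem 1.5.* For the upper bound, use Fact 2.1 and Theorem 3.1 with $H=1$, $Z=[q]$ and $t=n$. For the converse, we have $h_{S_n}(q)=\log\binom{n+q-1}n\ge\min\{n,q-1\}$. Apply Theorem 1.4 with $b=\min\{n,q-1\}$. ∎

We use two results from group theory to prove Theorem 4.1.

**Fact 4.2 ([Mar02]).** A primitive permutation group of degree $t$ that does not contain $A_t$ has order less than $50t^{\sqrt t}$.

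**Fact 4.3 (Scott's lemma [Sco80]).** Suppose that a subgroup of a finite product of nonabelian finite simple groups projects onto every factor. Then the factors can be partitioned so that the subgroup is a direct product of full diagonal subgroups, one for each part.

*Proof of Theorem 4.1.* The group $G$ has at most $2^h$ orbits on subsets of $[n]$, and therefore at most $h$ orbits on points. Passing to a subgroup multiplies the number of orbits in any action by at most the index.

Suppose that $G$ permutes $b$ disjoint sets of size $a$. The multiset of intersection sizes with these sets is an invariant of a subset. It takes $\binom{a+b}b\ge2^{\min\{a,b\}}$ values, so

$$\min\{a,b\}\le h.\tag{6}$$

*Step 1: alternating actions on small blocks.* On each orbit of size greater than $h$, take a maximal chain of $G$-invariant partitions, from singletons to the whole orbit. The parts of the last partition whose parts have size at most $h$ are called *blocks*. The parts of the next partition are called *cells*. By (6), the orbit has at most $h$ cells. An orbit of size at most $h$ is a single block and a single cell. In total there are at most $h^2$ cells.

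By maximality of the chain, the stabilizer of a cell acts primitively on the $t$ blocks of that cell. This action has at most $2^h$ orbits on sets of blocks, so its image has order at least $2^{t-h}$. Put $T=Ch^3$ for a large absolute integer $C$, and call a cell *large* if $t>T$. By Fact 4.2, the group induced on a large cell contains $A_t$.

Let $G_1$ consist of the elements of $G$ that stabilize every cell, stabilize every block outside the large cells, and permute the blocks of each large cell evenly. It is normal in $G$. Impose first the condition on cells, and then the conditions on blocks, one cell at a time. This gives a subnormal series of $G/G_1$ with at most $h^2+1$ factors, each of order at most $T!$. Hence $[G:G_1]\le2^{h^{O(1)}}$. Moreover, no $A_t$ with $t>T$ is a section of $G/G_1$, since a simple section must be a section of one of the factors.

The image of $G_1$ on the blocks of a large cell is a normal subgroup of $A_t$. If it were trivial, $A_t$ would be a section of $G/G_1$. So the image is $A_t$.

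Apply Fact 4.3 to the action of $G_1$ on the blocks of all large cells. Isomorphisms between alternating groups of degree greater than 6 are induced by bijections. Thus the blocks of cells that belong to the same diagonal can be matched equivariantly. Merge matched blocks, and call the union of these cells a *family*. All blocks now have size at most $h^3$. The group $G_1$ induces the full direct product of the alternating groups on the blocks of the different families.

*Step 2: lifting the alternating group.* Fix a family with blocks of size $k$, and choose a prime $p$ with $h^3<p\le2h^3$. Let $\sigma$ be a $p$-cycle on the blocks of the family. Some $g\in G_1$ induces $\sigma$ and stabilizes all other blocks.

The element $g^p$ stabilizes every block, so its order is coprime to $p$. Replacing $g$ by a suitable power, we may assume that $g$ has order $p$ and still induces $\sigma$. It then fixes pointwise every block outside the support of $\sigma$, because blocks have fewer than $p$ points.

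Choose $p$-cycles whose supports pairwise meet exactly in the first block and cover all but fewer than $p$ blocks of the family. There are at least two of them. Move the uncovered blocks to the exceptional set. From now on, $t\ge7$ denotes the number of retained blocks.

Number the points of the first block, and transport this numbering along each chosen cycle by its lift of order $p$. This identifies the retained blocks with $[k]\times[t]$, and every lift preserves the first coordinate.

If $\sigma$ and $\sigma'$ are two chosen cycles and $0<a,b<p$, the commutator of $\sigma^a$ and $\sigma'^b$ is a 3-cycle on $\{1,\sigma^a(1),\sigma'^b(1)\}$. These supports form a connected hypergraph on $[t]$, so the 3-cycles generate $A_t$. Therefore $G_1$ contains a group $A\cong A_t$ that permutes the retained blocks, preserves their numberings, and fixes all other points.

*Step 3: permutations inside blocks.* Let $K\le G_1$ be the subgroup that stabilizes every block of the original family. For $\kappa\in K$, let $\kappa_i\in S_k$ be its component on retained block $i$. We write $(g_1,\dots,g_t)$ for the permutation that has these components and fixes all other points. Define

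$$L=\{g\in S_k:(g,g^{-1},1,\dots,1)\in K\}.$$

For $\kappa\in K$ and $\sigma\in A$, we have

$$\kappa\sigma\kappa^{-1}\sigma^{-1}=\bigl(\kappa_i\kappa_{\sigma^{-1}(i)}^{-1}\bigr)_{i\in[t]}\in K.\tag{7}$$

Suppose that $\kappa$ has trivial components at three distinct indices $a,b,c$. For any other index $i$, take $\sigma=(i\ a)(b\ c)$ in (7) and conjugate by a suitable element of $A$. This shows that $\kappa_i\in L$. Applying this observation to a product of two defining tuples shows that $L$ is a group.

Now let $\kappa\in K$ be arbitrary and $i\ne1$. Take a 3-cycle $\sigma$ with $\sigma(1)=i$. The tuple in (7) has at least three trivial components, so the observation gives

$$\kappa_i\in L\kappa_1\quad\text{for all }i.\tag{8}$$

Let $H=[L,L]$. The commutator of $(g,g^{-1},1,\dots,1)$ and $(g',1,g'^{-1},1,\dots,1)$ is $([g,g'],1,\dots,1)$. Hence $G$ contains $H\wr A_t$, acting only on the retained blocks.

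*Step 4: counting orbits.* Let $m$ be the number of $L$-orbits on $[q^4]^k$. Consider strings over $[q^4]$ that equal 1 outside the retained blocks. Associate with each such string the multiset of the $L$-orbits of its $t$ blocks.

By (8), the multiset of the image of a given string under $\kappa\sigma\in KA$ depends only on $\kappa_1$. Thus each orbit of the group $KA$ accounts for at most $k!$ multisets. Also $[G_1:KA]\le n^p$, because fewer than $p$ blocks were removed. Consequently,

$$2^{\min\{t,m-1\}}\le\binom{t+m-1}t\le k!\,n^p\,[G:G_1]\,2^h\le2^{h^{O(1)}}.$$

If $t\le m$, then $t=h^{O(1)}$, and we move the whole family to the exceptional set. Otherwise $m<t$ and $m=h^{O(1)}$.

We claim that $H$ has at most $m$ orbits on $Y=[q]^k\times[q]^k$. For $w\in Y$, let $w_0$ be a fixed representative of its $L$-orbit. It suffices to show that the $L$-orbit of the pair $(w_0,w)$ determines $Hw$, since $L$ has $m$ orbits on $Y\times Y$. Write $w=aw_0$ with $a\in L$, and let $g\in L$ fix $w_0$. Then

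$$gw=gaw_0=(gag^{-1}a^{-1})w\in Hw,$$

as required. This proves property 1.

Since $t>m$, every input $(x,y)$ has two retained blocks whose contents lie in the same $H$-orbit on $Y$. So $(x,y)$ is fixed by an element of $H\wr S_t$ that induces a transposition on the blocks. Its orbits under $H\wr S_t$ and $H\wr A_t$ therefore coincide. This proves property 2.

Finally, add all cells that are not large to the exceptional set. Each cell or family has contributed $h^{O(1)}$ exceptional points, so there are $h^{O(1)}$ of them in total. ∎

## 5 Log-Rank and Log-Approximate-Rank Conjectures

The rank bounds follow from Theorem 1.4, and they complete the dichotomy.

*Proof of Theorem 1.6.* The first two inequalities follow from Theorem 1.4 and Fact 2.1. For total functions, Gavinsky and Lovett [GL14] proved that $D(f)=O(R(f)\log^2\operatorname{rank}(f))$. The third inequality follows, since $\widetilde{\operatorname{rank}}(f)\le\operatorname{rank}(f)$. ∎

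*Proof of Theorem 1.3.* By Theorems 1.4 and 1.6, condition 1 implies conditions 2 and 4. Condition 2 implies condition 3.

Suppose that condition 1 fails for some $q$. Along a subsequence, $b=\lfloor h_{G_n}(q)\rfloor$ exceeds every fixed power of $\log n$, while $\log b=O_q(\log n)$. The converse in Theorem 1.4 then contradicts condition 3.

Chattopadhyay, Mande and Sherif [CMS20] give a total function $F$ of two $b$-bit strings with $\log\widetilde{\operatorname{rank}}(F)=O(\log b)$ and $R(F)=\Omega(\sqrt b)$. Using this function in (5) contradicts condition 4. ∎

## 6 Conclusion

Over fixed alphabets, the number of orbits decides whether a symmetry prevents large quantum speedups in communication. When there are few orbits, the speedup is at most quadratic up to polylogarithmic factors, and the approximate factorization norm determines the quantum cost to the same accuracy. Two questions remain.

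- *A single alphabet.* Our simulation depends on $h_G(q^4)$, while our separation depends on $h_G(q)$. This gives a complete classification when all fixed alphabets are allowed, but not for each alphabet separately. Does $R(f)\le\operatorname{poly}(h_G(q),Q(f))$ always hold?
- *The exponent of the alphabet size.* We have not optimized the exponent of $q$ in Theorem 1.5. The separations of [HY26] show that it is at least 1. Is $R(f)\le q\,Q(f)^2\operatorname{polylog} n$ for all permutation-invariant functions?

## Appendix: Omitted Proofs

*Proof of Fact 3.7.* We use the following case of [NW99, Theorem 1.1]. Suppose that a polynomial takes values in $[-1/3,4/3]$ on $\{0,\dots,k\}$, is at most $1/3$ at $i\le k/2$, and is at least $2/3$ at $i+1$. Then its degree is $\Omega(\sqrt{k(i+1)})$.

Let $\alpha=|p(i+1)-p(i)|$, and assume $\alpha>0$. There is a $(1/\alpha)$-Lipschitz function from $[-1,1]$ to $[0,1]$ that sends $p(i)$ to 0 and $p(i+1)$ to 1. By Jackson's theorem, it is uniformly approximated within $1/3$ by a polynomial of degree $O(1/\alpha)$. Composing this polynomial with $p$ gives $(\deg p)/\alpha=\Omega(\sqrt{k(i+1)})$. ∎

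*Proof of Fact 3.8.* Work over a prime field of size greater than $\max\{t,m\}$ and at most twice that number. Alice sends $\sum_ix_ii^\nu$ for $0\le\nu<2K$. Any set of at most $2K$ columns of the corresponding Vandermonde matrix is linearly independent. So at most one string within Hamming distance $K$ of Bob's string has these sums.

Bob finds this candidate if it exists. The players compare it with Alice's string by a public-coin equality test of error $\delta$. If it passes, Bob announces the differing positions. Otherwise they report that there are more than $K$. ∎

*Proof of Fact 3.9.* Let $\hat p$ be the acceptance frequency in $T$ independent runs. If $p=0$, the estimate is exact. Otherwise,

$$\mathbb E\bigl(\sqrt{\hat p}-\sqrt p\bigr)^2\le\frac{\mathbb E(\hat p-p)^2}p\le\frac1T.$$

Markov's inequality gives the classical bound.

For the quantum bound, apply Newman's argument [New91]. By Hoeffding's inequality and a union bound over inputs, some list of $O(b/\beta^4)$ random tapes reproduces every acceptance probability within $\beta^2/4$. This changes its square root by at most $\beta/2$.

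Alice holds a uniform superposition of indices into this list. To apply a phase to the accepting indices, she sends Bob a copy of the index in the computational basis. They run the deterministic protocol reversibly, apply the phase, and undo the computation and the copy, as in [BCW98]. This costs $O(c+\log(b/\beta))$ qubits. The reflection about the initial state is local to Alice.

Amplitude estimation [BHMT02] estimates the square root of the accepting fraction within $\beta/2$, with success probability at least $8/\pi^2$, using $O(1/\beta)$ such operations. The median of $O(1/\delta)$ repetitions has error probability at most $\delta$. ∎
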